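\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\reds}{\widetilde{s}}

\begin{document}
\title{Telling the quantum obstructions to sliceness apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanov-Rozansky cohomology depends on the choice of a monic polynomial, the potential. Lewark and Lobb showed that in degree $n$ there are at least $n-1$ inequivalent choices, and left open whether there are infinitely many.

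We prove that two potentials give equivalent filtered link cohomologies if and only if they differ by an affine substitution and a field automorphism of $\C$. We also compute all the reduced concordance homomorphisms on a family of twisted torus knots, and deduce Lewark's conjecture that $\tau,s_2,s_3,s_4,\ldots$ are linearly independent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

Fix a \emph{potential}, that is, a monic polynomial $\partial w\in\C[x]$ of degree $n\geq2$. The construction of Khovanov and Rozansky \cite{KR} assigns to a diagram $D$ of a link $L$ a filtered cochain complex $C_{\partial w}(D)$, whose filtered homotopy type depends only on $L$ \cite{Wu}. We denote its cohomology by $H_{\partial w}(L)$ and the associated bigraded vector space by $\Gr H_{\partial w}(L)$.

A potential without repeated roots is called \emph{separable}. Building on Gornik's work \cite{G}, Lobb \cite{Lobb1} and Wu \cite{Wu} obtained slice genus bounds from separable potentials. The potential $x^n-1$ yields a concordance homomorphism $s_n\colon\mathcal{C}\to\frac1{n-1}\Z$ \cite{Lobb2}, and $s_2$ is Rasmussen's invariant \cite{Ras1} up to normalization. These are \emph{slice-torus invariants}: homomorphisms whose absolute value is at most the slice genus, and which send each positive torus knot to minus its genus.

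Lewark and Lobb discovered that the choice of potential matters. They call two potentials \emph{KR-equivalent} if, for every link, the two complexes are filtered homotopy equivalent over $\C$.

\begin{theorem}[Lewark, Lobb \cite{LL}]
Each root $\alpha$ of a separable potential $\partial w$ defines, through reduced cohomology, a slice-torus invariant $\reds_{\partial w,\alpha}$, which equals $s_n$ when $\partial w=x^n-1$. The separable potentials of degree $n$ fall into at least $n-1$, and at most countably many, KR-equivalence classes.
\end{theorem}

They left open whether the number of classes is infinite for any $n$. Our first result determines the classes, without assuming separability.

\begin{theorem}\label{thm:class}
For potentials $\partial w_1,\partial w_2$ of degree $n$, the following are equivalent.
\begin{enumerate}
\item[(i)] They are KR-equivalent.
\item[(ii)] $\Gr H_{\partial w_1}(L)\cong\Gr H_{\partial w_2}(L)$ for every link $L$.
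\item[(iii)] $\partial w_2(x)=a^{-n}\partial w_1^{\,\varsigma}(ax+b)$ for some $a\in\C^\times$, some $b\in\C$, and some field automorphism $\varsigma$ of $\C$, acting on coefficients.
\end{enumerate}
\end{theorem}

So there are infinitely many classes in every degree $n\geq3$. For instance, no two of the separable potentials $x^n+x+c$ with $c=1,2,3,\ldots$ are KR-equivalent.

An older problem concerns the dependence on $n$. Write $\tau$ for the concordance invariant from knot Floer homology.

\begin{theorem}[Lewark \cite{Lew}]
Neither $\tau$ nor $s_2$ lies in the span of the $s_n$ with $n\geq3$. For each $n\geq4$, the four invariants $\tau,s_2,s_3,s_n$ are linearly independent.
\end{theorem}

Lewark conjectured that the whole family $\tau,s_2,s_3,\ldots$ is independent, and the expectation is repeated in \cite{LL}. To our knowledge this has remained open. We settle it by an exact computation. Let $\sigma_i$ be the braid generator with a \emph{negative} crossing, and for $r\geq2$ let $K_r$ be the closure of the $r$-strand braid
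\[
\beta_r=(\sigma_{r-1}\cdots\sigma_2\sigma_1)^{2r^2+1}\,\sigma_1^{-2r^3}.
\]
This is a twisted torus knot. Given a root $\alpha$ of a separable potential, put
\[
k_r=\max\{k<r:\ (\partial w)^{(k)}(\alpha)\neq0\}\in\{1,\ldots,n\}.
\]

\begin{theorem}\label{thm:formula}
For every separable potential $\partial w$ of degree $n$, every root $\alpha$ and every $r\geq2$,
\[
\reds_{\partial w,\alpha}(K_r)=\frac{n-k_r}{n-1}-r^2.
\]
\end{theorem}

\begin{corollary}\label{cor:indep}
The invariants $\tau,s_2,s_3,\ldots$ are linearly independent. In fact, for every $N\geq2$ the homomorphism
\[
(\tau,\ s_2,\ 2s_3,\ \ldots,\ (N-1)s_N)\colon\mathcal{C}\to\Z^N
\]
is surjective. Independence persists if each $s_n$ is replaced by any one $\reds_{\partial w,\alpha}$ with $\deg\partial w=n$.
\end{corollary}

\begin{corollary}\label{cor:support}
The homomorphism $\reds_{\partial w,\alpha}$ determines $n$ and the set of $k$ for which $(\partial w)^{(k)}(\alpha)\neq0$. Hence degree $n$ provides at least $2^{n-2}$ different slice-torus invariants.
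\end{corollary}

\subsection{A first example}

Let $J_r$ be the connected sum of $K_r$ with $r^2$ negative trefoils, so that $(n-1)\reds_{\partial w,\alpha}(J_r)=n-k_r$. No derivative of $x^n-1$ of order $1,\ldots,n$ vanishes at a root, so
\begin{equation}\label{eq:sn}
(n-1)s_n(J_r)=\max\{n-r+1,\,0\}.
\end{equation}
Thus $s_2,\ldots,s_{r-1}$ vanish on $J_r$, while $s_r$ shows that it is not slice.

Now fix $n=4$ and $\alpha=0$. Two knots suffice to separate four potentials:
\[
\begin{array}{c|cccc}
\partial w & x^4-x & x^4+x^2-x & x^4+x^3-x & x^4+x^3+x^2-x\\ \hline
3\,\reds_{\partial w,0}(J_3) & 3&2&3&2\\
3\,\reds_{\partial w,0}(J_4) & 3&2&1&1
\end{array}
\]
The first row has a precursor in \cite{LL2}, where a computer calculation for $3\leq n\leq10$ found the first two derivatives of the potential in the complex of the pretzel knot $P(2,-3,7)$.

\subsection{Summary}

Section~\ref{sec:knots} proves Theorem~\ref{thm:formula} and its corollaries. A lower bound comes from a non-vanishing product in a Clifford algebra, and an upper bound from the lowest cohomology group of the full twist. The formula was suggested by the Koszul model for the stable cohomology of torus knots \cite{GOR,BGHW}, although the proof does not use that model. Similar braids appear in Hubbard and Lee's study of the transverse invariant in Khovanov cohomology \cite{HL}.

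Section~\ref{sec:class} proves Theorem~\ref{thm:class}. We realize rings of graph colorings, of the kind introduced by Bayer \cite{Bay}, as top cohomology groups of links. We then build graphs whose colorings detect a prescribed algebraic relation among the roots.

\subsection{Conventions}

Signs and gradings are those of \cite{LL}. Thus $s_n$ and $-\tau$ take the value $1$ on the negative trefoil, which explains our choice of $\sigma_i$.

Let $\Lambda=\C[t]$ with $\deg t=\deg x=2$, and let $P(x)=t^n\partial w(x/t)$. Specializing Krasner's equivariant complex \cite{Kra2} to $P$ gives a complex $C(D)$ of graded free $\Lambda$-modules, with cohomology $H(L)$. Setting $t=1$ recovers $C_{\partial w}(D)$, filtered by the images of the elements of degree at most $j$. Each component $v$ of $L$ carries a variable $x_v$ acting on $H(L)$.

For separable potentials we use two results of Gornik \cite{G}; see also \cite[\S2.1]{LL}.
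\begin{itemize}
\item[(G1)] The cohomology of a resolution of $D$ has a basis indexed by decorations of its thin edges with roots, such that two distinct roots enter each thick edge and the same two leave it.
\item[(G2)] $H_{\partial w}(L)$ has a basis indexed by decorations of the components with roots. The cohomological degree is the signed number of crossings at which two different roots meet.
\end{itemize}
In both cases the variables act on a basis vector by the decorating roots.

\section{The slice-torus invariants of twisted torus knots}\label{sec:knots}

Write $e(\beta)$ for the exponent sum of a braid in the generators $\sigma_i$. If the $r$-strand braid $\beta$ closes to a knot $\widehat\beta$ and $\nu$ is a slice-torus invariant, set
\[
\delta_\nu(\beta)=\nu(\widehat\beta)-\frac{e(\beta)-r+1}{2}.
\]
The slice-Bennequin inequality says that $\delta_\nu\geq0$ \cite{Lew}.

Throughout this section $\partial w$ is separable and $\delta=\delta_\nu$ for $\nu=\reds_{\partial w,\alpha}$. After a translation \cite[Corollary 3.4]{LL} we may assume $\alpha=0$. Write $P=\sum_{k\geq1}a_kx^k$ with $a_k\in\Lambda$, so that
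\[
(a_1,\ldots,a_{r-1})=(t^{n-k_r})\subseteq\Lambda.
\]
We shall prove two inequalities, both for $r$-strand braids that close to knots.

\begin{proposition}\label{prop:lower}
If $e(\beta)<0$, then $(n-1)\delta(\beta)\geq n-k_r$.
\end{proposition}

\begin{proposition}\label{prop:upper}
If $\beta=(\sigma_{r-1}\cdots\sigma_1)^\ell\sigma_1^{-m}$ with $\ell\geq3\binom r2$ and $m\geq0$, then $(n-1)\delta(\beta)\leq n-k_r$.
\end{proposition}

\subsection{An ideal attached to a braid}\label{subsec:ideal}

We first recall the description of $C(\widehat\beta)$ by Soergel bimodules. Let $R=\C[x_1,\ldots,x_r]$, let $R^i$ be the subring symmetric in $x_i,x_{i+1}$, and let $B_i=R\otimes_{R^i}R$. On a bimodule, $x_j$ acts from the left and $x_j'$ from the right. Put
\[
F_{\sigma_i}=[\,B_i\xrightarrow{\ 1\mapsto1\ }\underline{R}\,],\qquad
F_{\sigma_i^{-1}}=[\,\underline{R}\xrightarrow{\ 1\mapsto x_i-x_{i+1}'\ }B_i\,],
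\]
with the underlined terms in degree $0$. Tensoring over $R$ gives a complex $F_\beta$ for each braid word. Its homotopy type depends only on the braid \cite{Rou}.

Let $W(x)=\int_0^xP$. For a bimodule $B$ on which symmetric polynomials act equally from both sides, let $h(B)$ be the cohomology of $B\otimes_\C\Lambda\otimes_\C\bigwedge(\theta_1,\ldots,\theta_r)$ with respect to
\[
d_++d_-=\sum_j(x_j-x_j')\,\theta_j+\sum_j\frac{W(x_j)-W(x_j')}{x_j-x_j'}\,\frac{\partial}{\partial\theta_j}.
\]
Then $h$ is an additive functor, and applying it termwise gives $h(F_\beta)\cong C(\widehat\beta)$. Indeed, the Koszul factorization of a resolution of $\beta$ deforms a free resolution of the corresponding product of $B_i$'s. The projection onto that product intertwines the crossing maps, and it becomes a quasi-isomorphism after tensoring with the closing arcs. See \cite[\S3]{Ras2}, \cite{Bec} and \cite[\S3]{BGHW}.

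We have $h(R)=\Lambda[x_1,\ldots,x_r]/(P(x_1),\ldots,P(x_r))$. Consider the functor
\[
\Phi(B)=h(B)\otimes_{\Lambda[x_1,\ldots,x_r]}\C(t),\qquad x_j\mapsto0.
\]
By (G1) it vanishes on every non-empty product of $B_i$'s, so $\Phi(F_\beta)$ is a copy of $\C(t)$ in degree $0$. The natural map $h\to\Phi$ gives a cochain map
\[
\phi\colon h(F_\beta)\to\Lambda\subset\C(t),
\]
which projects to the oriented resolution $h(R)$ and sets all $x_j$ to zero.

\begin{definition}
Let $\widetilde h=h/x_1h$. For any braid $\beta$, define the homogeneous ideal $I(\beta)=\phi\bigl(H^0(\widetilde h(F_\beta))\bigr)\subseteq\Lambda$.
\end{definition}

A cochain map $F_\beta\to F_{\beta'}$ acts on $\Phi$ by the constant term of its component $R\to R$. Call the map \emph{local} if this complex number is non-zero. Homotopy equivalences are local, as are the inclusion $R\to F_{\sigma_i}$ and the projection $F_{\sigma_i^{-1}}\to R$. A composition or tensor product is local exactly when all its factors are. A local map gives $I(\beta)\subseteq I(\beta')$. In particular, inserting a letter $\sigma_i$ into a word can only enlarge the ideal.

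The next lemma expresses $\delta$ as a divisibility, in the spirit of \cite{SS}.

\begin{lemma}\label{lem:ideal}
If $\widehat\beta$ is a knot, then $I(\beta)=(t^{(n-1)\delta(\beta)})$.
\end{lemma}

\begin{proof}
The complex $h(F_\beta)$ is free over $\Lambda[x_1]/P$. So multiplication by $P(x_1)/x_1$ identifies $\widetilde h(F_\beta)$, at $t=1$, with the reduced complex of \cite{LL}. Its cohomology is one-dimensional \cite[Theorem 2.4]{LL}, and $\phi$ is non-zero on Gornik's generator. Hence $2(n-1)\reds_{\partial w,0}(\widehat\beta)$ is the least quantum degree of a homogeneous cocycle $z\in\widetilde h(F_\beta)$ with $\phi(z)\neq0$. In the reduced normalization, the element $1$ of the oriented resolution has degree $(n-1)(e(\beta)-r+1)$. If $\phi(z)=t^d$, the degree of $z$ exceeds this by $2d$.
\end{proof}

\subsection{A lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
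Put $\Lambda'=\Lambda/(a_1,\ldots,a_{r-1})$. By Lemma~\ref{lem:ideal}, we must show that $I(\beta)$ maps to zero in $\Lambda'$.

Write $\overline B=B\otimes_R\C$, where all $x_j$ act on $\C$ by zero. Symmetric polynomials without constant term annihilate $\overline B$, and therefore so does $x_j^r$. The $j$-th coefficient of $d_-$ acts on $\overline B\otimes\Lambda'$ as $\sum_ka_kx_j^k/(k+1)$, which is thus zero.

Send a cocycle for $d_++d_-$ to the image in $\overline B\otimes\Lambda'$ of its component of $\theta$-degree $0$. Since $d_-$ vanishes there, the image is killed by every $x_j$, and coboundaries go to zero. We obtain a natural transformation
\[
\widetilde h(B)\longrightarrow\Hom_R(\C,\overline B)\otimes\Lambda',
\]
which for $B=R$ is the reduction of $\phi$.

Suppose that a cocycle $z\in\widetilde h(F_\beta)$ of degree $0$ has $\phi(z)\neq0$ in $\Lambda'$. Apply the natural transformation, followed by a $\C$-linear map $\Lambda'\to\C$ sending $\phi(z)$ to $1$. The result is a cochain map
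\[
\zeta\colon\C\to\overline F_\beta
\]
whose component in the oriented resolution is the identity.

We examine $\zeta$ in the derived category of $S=R/(x_1^2+\cdots+x_r^2)$. Each $F_{\sigma_i^{\pm1}}\otimes_R-$ acts on this category, because $B_i$ is free as a right module and the quadric is symmetric. The module $\overline B_i$ is two-dimensional, with $x_i=-x_{i+1}$ acting non-trivially and the other variables acting by zero. Hence $\overline F_{\sigma_i^{\pm1}}\cong\C[\pm1]$, and by induction $\overline F_\beta\cong\C[e(\beta)]$. As $e(\beta)<0$ and negative Ext groups vanish, $\zeta$ is zero in the derived category.

Let $\gamma=\sigma_{i_1}\cdots\sigma_{i_l}$ be obtained from $\beta$ by deleting the inverse letters. The composite of $\zeta$ with the projection $\overline F_\beta\to\overline F_\gamma$ is the inclusion of the degree $0$ term $\C$ of $\overline F_\gamma$. Factor this inclusion as
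\[
\C\to\overline F_{\sigma_{i_l}}\to\overline F_{\sigma_{i_{l-1}}\sigma_{i_l}}\to\cdots\to\overline F_\gamma.
\]
Each arrow is the natural map $X\to F_{\sigma_i}\otimes_RX$ for an object $X$ isomorphic to a shift of $\C$. Up to a non-zero scalar it is therefore the class $\eta_i\in\Ext^1_S(\C,\C)$ of the extension $\overline B_i$. We conclude that
\[
\eta_{i_1}\cdots\eta_{i_l}=0\quad\text{in }\Ext_S^*(\C,\C).
\]

A quadric hypersurface is Koszul, so $\Ext_S^*(\C,\C)$ is its quadratic dual \cite[Chapter 2]{PP}. This is the tensor algebra on $\Ext^1_S(\C,\C)=\C^r$ modulo the traceless symmetric $2$-tensors. It maps to the Clifford algebra of the form $\sum x_j^2$. In the standard basis, $\eta_i$ is a non-zero multiple of $\varepsilon_i-\varepsilon_{i+1}$, whose square in the Clifford algebra is $2$. So every product of the $\eta_i$ has invertible image, a contradiction.
\end{proof}

\subsection{An upper bound}

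Put $U=F_{\sigma_1^2}$. This complex is homotopy equivalent to
\[
[\,B_1\xrightarrow{\ x_1-x_1'\ }B_1\longrightarrow\underline R\,].
\]
Mapping $1\in R$ to $x_1-x_2'$ in the leftmost term defines a cochain map $\psi\colon R\to U$ of degree $-2$. It is one of the eigenmaps of Elias and Hogancamp \cite{EH}.

Its cone is, up to shift, the exact sequence $X=[R\to B_1\to B_1\to R]$ of free right $R$-modules. The ring $R^1$ acts equally from both sides. So a right-linear contraction of $X$ induces a contraction of the complex of bimodules $B_1\otimes_RX=R\otimes_{R^1}X$. Thus $\id_{B_1}\otimes\psi$ is a homotopy equivalence.

\begin{lemma}\label{lem:divide}
Let $f\colon R\to F_\beta$ be local, and let $g\in h(R)$. If $f\otimes\psi^{\otimes M}$ sends $g$ to a coboundary for some $M$, then $\phi(g)\in I(\beta\sigma_1^{-m})$ for all $m\geq0$.
\end{lemma}

\begin{proof}
Complete the projection to an exact triangle $F_{\sigma_1^{-m}}\to R\xrightarrow{\pi}Q$. We may take $Q$ to be a bounded complex of sums of non-empty tensor powers of $B_1$. Then $Q\otimes_RX$ is contractible, so $\id_Q\otimes\psi$ is a homotopy equivalence. By iteration, so is $\id_Q\otimes\psi^{\otimes M}$. We have
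\[
(\id\otimes\id_Q\otimes\psi^{\otimes M})\circ(f\otimes\pi)=(\id\otimes\pi\otimes\id)\circ(f\otimes\psi^{\otimes M}).
\]
It follows that $[f(g)]$ maps to zero in the cohomology of $h(F_\beta\otimes_RQ)$. By exactness it lifts to $H^0(h(F_{\beta\sigma_1^{-m}}))$. On the lift, $\phi$ takes the value $\phi(f(g))\in\C^\times\phi(g)$. Now pass from $h$ to $\widetilde h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $k$ with $1\leq k<r$. By Lemma~\ref{lem:ideal}, it is enough to show that $a_k\in I(\beta)$.

Let $M=\binom r2$. The full twist $\Delta^2=(\sigma_{r-1}\cdots\sigma_1)^r$ is the product of the $M$ standard generators of the pure braid group. That is,
\[
\Delta^2=\prod_{l=1}^M\gamma_l\,\sigma_1^2\,\gamma_l^{-1},
\]
where the $\gamma_l$ run, in a suitable order, through the words $(\sigma_{i-1}\cdots\sigma_1)(\sigma_{j-1}\cdots\sigma_2)$ with $1\leq i<j\leq r$.

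Let $u_l\colon R\to F_{\gamma_l}$ be a homotopy equivalence $R\to F_{\gamma_l}\otimes F_{\gamma_l^{-1}}$ followed by the projection $F_{\gamma_l^{-1}}\to R$. This map is local. Inserting $\psi$ between the two factors before projecting shows that $u_l\otimes\psi$ factors through $F_{\gamma_l\sigma_1^2\gamma_l^{-1}}$. Put $\omega=\gamma_1\sigma_1^2\cdots\gamma_M\sigma_1^2$. Then
\[
\Theta=u_1\otimes\psi\otimes\cdots\otimes u_M\otimes\psi\colon R\to F_\omega
\]
factors, up to homotopy, through a map $R\to F_{\Delta^2}$ of degree $-2M$.

Let $g$ be the divided difference of $P$ at $x_1,\ldots,x_{k+1}$. It is a polynomial that vanishes whenever its arguments are distinct roots of $P$, and $\phi(g)=a_k$. The complex $h(F_{\Delta^2})$ begins in degree $-2M$. Its cohomology in that degree is therefore a submodule of a free $\Lambda$-module, and has no torsion. By (G2), once $t$ is inverted this group is spanned by the decorations of the $r$ components with pairwise distinct roots. (There are none if $r>n$.) So $g$ annihilates it, and $\Theta(g)=g\,\Theta(1)$ is a coboundary.

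It remains to move the factors $\psi$ to the right. Let $u\colon R\to F_\gamma$ be any local map. Since $-\otimes_RU$ is an autoequivalence of the homotopy category, the map
\[
\id_U\otimes u\colon U\to U\otimes F_\gamma\simeq F_{\sigma_1^2\gamma\sigma_1^{-2}}\otimes U
\]
is homotopic to $u'\otimes\id_U$ for some $u'$, necessarily local. Precomposing with $\psi$ gives $\psi\otimes u\simeq u'\otimes\psi$. Repeating this, we identify $\Theta$, up to a homotopy equivalence of its target, with $f\otimes\psi^{\otimes M}$ for a local map $f\colon R\to F_{\omega\sigma_1^{-2M}}$.

Lemma~\ref{lem:divide} now gives
\[
a_k\in I(\omega\sigma_1^{-2M-m})\subseteq I(\omega\sigma_1^{-m}).
\]
Each word $\gamma_l\sigma_1^2$ is obtained from $(\sigma_{r-1}\cdots\sigma_1)^3$ by deleting letters. As $\ell\geq3M$, the last ideal is contained in $I(\beta)$.
\end{proof}

\subsection{Linear independence}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
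We have $e(\beta_r)=-2r^2+r-1<0$ and $2r^2+1\geq3\binom r2$. So both propositions apply, and $(e(\beta_r)-r+1)/2=-r^2$.
\end{proof}

\begin{lemma}\label{lem:tau}
For $r\geq3$ we have $\tau(J_r)=0$.
\end{lemma}

\begin{proof}
We must show that $\delta_{-\tau}(\beta_r)=0$. Put $p=2r^3-1$, and consider the $3$-braid $\beta'=(\sigma_2\sigma_1)^3\sigma_2\sigma_1^{-p}$. Its closure is a quasi-alternating knot by Baldwin's classification \cite[\S8]{Bal}. By Erle's formula \cite{Erl} it has signature $5-p$, where the positive trefoil has signature $-2$. On quasi-alternating knots $-\tau$ is half the signature \cite{MO}. Since $e(\beta')=7-p$, we get $\delta_{-\tau}(\beta')=0$.

The same then holds for the stabilization $\sigma_{r-1}\cdots\sigma_3\beta'$. Written as
\[
\sigma_{r-1}\cdots\sigma_3(\sigma_2\sigma_1)^4\sigma_1^{-2r^3},
\]
it is turned into $\beta_r$ by inserting letters $\sigma_i$, say $2g$ of them. This raises $e$ by $2g$ and gives a cobordism of genus $g$, so it cannot increase $\delta_{-\tau}$. The slice-Bennequin inequality finishes the proof.
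\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
Hedden and Ording \cite{HO} found a knot with $\tau=0$ and $|s_2|=1$. Evaluate $(\tau,s_2,2s_3,\ldots,(N-1)s_N)$ on the trefoil, on their knot, and on $J_3,\ldots,J_N$. By \eqref{eq:sn} and Lemma~\ref{lem:tau}, the resulting integer matrix is triangular with diagonal entries $\pm1$.

For other potentials, $n-k_r$ is still zero for $n<r$ and non-zero for $n=r$, and in degree $2$ every $\reds_{\partial w,\alpha}$ equals $s_2$. So the matrix remains triangular with non-zero diagonal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:support}]
The degree $n$ is the largest $r$ with $\reds_{\partial w,\alpha}(J_r)\neq0$. Knowing $n$, we recover every $k_r$, and the values of the $k_r$ form the set in question. Any subset of $\{1,\ldots,n\}$ containing $1$ and $n$ occurs: take $\alpha=0$ and a monic polynomial with exactly these exponents. It is separable once its linear coefficient is large enough.
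\end{proof}

\section{Classifying the potentials}\label{sec:class}

Potentials are now allowed repeated roots. Theorem~\ref{thm:class} rests on two propositions, one topological and one combinatorial.

\begin{definition}
A \emph{system} $\cS$ is a finite family of tuples $(v_1,\ldots,v_r)$ of symbols, with $1\leq r\leq n$ and repetitions allowed. Take a variable $x_v$ for each symbol that occurs. Let $\cO_\cS(\partial w)$ be the quotient of $\C[x_v]_v$ by the relations
\[
(x-x_{v_1})\cdots(x-x_{v_r})\ \text{ divides }\ \partial w(x),
\]
that is, by the coefficients of the remainders. We filter it by polynomial degree.
\end{definition}

\begin{proposition}\label{prop:realize}
For each $n$ and each system $\cS$ there are a link $L$ and an integer $d$ such that $H^d_{\partial w}(L)\cong\cO_\cS(\partial w)$ for every potential of degree $n$. The isomorphism is one of filtered vector spaces, up to a shift and the convention $\deg x_v=2$.
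\end{proposition}

A \emph{list graph} $G$ is a finite graph in which each vertex has a list of permitted colors from $\{1,\ldots,m\}$. A \emph{coloring} $c$ picks a permitted color for each vertex, with different colors at adjacent vertices. For $y\in\C^m$ with distinct entries, and for distinct $i,j,k$, put
\[
Z_G(y)=\{(y_{c(v)})_v:\ c\text{ a coloring of }G\},\qquad
\lambda_{ijk}=\frac{y_i-y_k}{y_j-y_k}.
\]

\begin{proposition}\label{prop:graph}
Let $m\geq3$, and let $f$ be an integer polynomial in the $\lambda_{ijk}$. There are a colorable list graph $G$ and an integer $N$ such that the affine span of $Z_G(y)$ has dimension $N$ when $f(y)\neq0$, and dimension $N-1$ when $f(y)=0$.
\end{proposition}

\subsection{Prescribing the top cohomology}

Let $A_r$ be the quotient of $\Lambda[x_1,\ldots,x_r]$ by the relation that $\prod_j(x-x_j)$ divides $P$. It is obtained by adjoining roots one at a time, so for $r\leq n$ it is free over $\Lambda$ of rank $n!/(n-r)!$.

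\begin{lemma}\label{lem:torus}
For $r\leq n$, the cohomology $H^i$ of the positive torus link $T(r,r)$ vanishes for $i>r(r-1)$. For $i=r(r-1)$ it is $A_r$, up to a quantum shift.
\end{lemma}

\begin{proof}
We use the functor $h$ of Subsection~\ref{subsec:ideal}, whose definition makes sense for any potential. Let $M=\binom r2$ and $B=R\otimes_{R^{S_r}}R$.

First we compute $h(B)$. Write $E_k$ for the elementary symmetric polynomials. Replace $B$ by the Koszul factorization on the sequence $E_k(x)-E_k(x')$, and eliminate the $x_j'$. What remains is the Koszul complex over $\Lambda[x_1,\ldots,x_r]$ on the $r$ elements $W_k=\partial\bigl(\sum_jW(x_j)\bigr)/\partial E_k$. By the chain rule, the polynomial
\[
\sum_{k=1}^rW_k\sum_{l<k}(-x)^lE_{k-1-l}
\]
agrees with $P$ at $x_1,\ldots,x_r$. It is therefore the remainder of $P$ modulo $\prod_j(x-x_j)$, and the $W_k$ generate the ideal defining $A_r$. Since $A_r$ is finite over $\Lambda$, they form a regular sequence. Hence $h(B)=A_r$.

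The complex of the half twist with positive crossings is homotopy equivalent to a complex $X$ whose top term is $B$, in degree $M$. This is the dual of \cite[Theorem 6.9]{EW} for the longest permutation. The top term of $X\otimes_RX$ is $R\otimes_{R^{S_r}}R\otimes_{R^{S_r}}R$. It is a direct sum of copies of $B$, each obtained from $R\otimes1\otimes R$ by multiplying with a polynomial in the middle. On $X\otimes_RX$, multiplication by a variable in the middle is homotopic to multiplication by a variable on the left, by sliding it along its strand \cite[\S2.2]{BGHW}. So the single summand $h(R\otimes1\otimes R)=A_r$ surjects onto $H^{2M}(T(r,r))$, by a homogeneous map.

By (G2), $\dim H_{\partial w}^{2M}(T(r,r))=n!/(n-r)!$ for separable potentials. This group is the cokernel of a matrix depending polynomially on the potential, so its dimension is at least as large for every potential. The kernel of our surjection thus has rank zero over $\Lambda$. It vanishes because $A_r$ is free.
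\end{proof}

\begin{lemma}\label{lem:fuse}
Suppose that $H^i(L)=0$ for all $i>d$ and all potentials of degree $n$. Any two distinct components $u,v$ of $L$ can be joined by a band so that the resulting link $L'$ has the same vanishing property, and
\[
H^d(L')\cong H^d(L)/(x_u-x_v)H^d(L)
\]
for all these potentials. The isomorphism is homogeneous and respects the variables of the components.
\end{lemma}

\begin{proof}
Choose any band from $u$ to $v$ compatible with the orientations. Let $L_\ell$ be the band sum after inserting $\ell$ full twists with negative crossings. Krasner's theorem \cite{Kra1}, in the mirror image of its equivariant form \cite[Theorem 5.5]{LL}, replaces one such full twist, up to quantum shifts, by
\[
[\ \text{untwisted band}\longrightarrow\text{cut band}\xrightarrow{\ x_u-x_v\ }\underline{\text{cut band}}\ ].
\]
Cutting the band gives a diagram of $L$. The last two terms therefore form a subcomplex $X$, the cone of $x_u-x_v$ on a complex for $L$. Its cohomology vanishes above degree $d$, and $H^d(X)=H^d(L)/(x_u-x_v)H^d(L)$. There is an exact sequence
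\[
H^{i+1}(L_{\ell-1})\to H^i(X)\to H^i(L_\ell)\to H^{i+2}(L_{\ell-1}).
\]
If $H(L_{\ell-1})$ vanishes above degree $d'$, then $H(L_\ell)$ vanishes above $\max\{d,d'-2\}$. For $L_0$ we may take $d'$ to be the number of crossings, whatever the potential. So for large $\ell$ the outer terms vanish for all $i\geq d$, and we take $L'=L_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Take a split union of links $T(r,r)$, one for each tuple, and label the components by the entries of the tuple. Its top cohomology is the tensor product over $\Lambda$ of the corresponding $A_r$. Use Lemma~\ref{lem:fuse} repeatedly to join all components with the same label, and then set $t=1$.
\end{proof}

\subsection{Colorings that detect a relation}

We encode $f$ in a system of linear equations, in the manner of von Staudt's constructions, and then encode that system in a graph.

A \emph{circuit} consists of finitely many disjoint triples of vertices, called triangles, together with \emph{wires}. A wire runs from a vertex $u$ of one triangle to a vertex $v$ of another, and is labeled by distinct colors $(i,j,k)$. Any two triangles are joined by at most one wire. A \emph{solution} at $y$ assigns a number $\xi_u$ to each vertex so that
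\[
\sum_{u\in T}\xi_u=0\ \text{ for each triangle }T,\qquad
\xi_v=-\lambda_{ijk}\,\xi_u\ \text{ for each wire.}
\]

\begin{lemma}\label{lem:circuit}
There are a circuit and an integer $N_0$ such that the space of solutions has dimension $N_0$ when $f(y)\neq0$, and dimension $N_0+1$ when $f(y)=0$.
\end{lemma}

\begin{proof}
Begin with one triangle, containing a vertex $o$, and allow two moves.
\begin{itemize}
\item[(a)] Add a triangle, with a wire into it from an existing vertex.
\item[(b)] Add a triangle, with wires into two of its vertices from two different existing triangles.
\end{itemize}
Under either move every solution extends. The dimension rises by $1$ in (a) and by $0$ in (b), independently of $y$.

Let $\mathcal E$ be the set of functions $g$ of $y$ for which some sequence of moves produces a vertex $u$ with $\xi_u=g\,\xi_o$ in all solutions. Then $1\in\mathcal E$, and by (a) the set is closed under $g\mapsto-\lambda_{ijk}g$. As $\lambda_{ijk}\lambda_{jik}=1$, two consecutive wires can copy a value. Using (a) twice and then (b), we can copy any two values into one new triangle. Its third vertex shows that $\mathcal E$ is closed under $(g,g')\mapsto-g-g'$, and hence under $(g,g',g'')\mapsto g+g'-g''$.

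So $\mathcal E=1+\mathcal D$, where the differences $\mathcal D$ form an additive group stable under multiplication by each $\lambda_{ijk}$. Since $-2\in\mathcal E$, we have $3\in\mathcal D$. Therefore $1+3f\in\mathcal E$.

Choose a vertex $u$ outside the first triangle with $\xi_u=(1+3f)\xi_o$. Add a last triangle, with equally labeled wires from $u$ and from $o$ into the same vertex. This adds one free parameter and the equation $3f(y)\xi_o=0$. Beforehand $\xi_o$ could take any value, so the equation is non-trivial exactly when $f(y)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Take the circuit of Lemma~\ref{lem:circuit}. Join the vertices of each triangle by edges, give them the list $\{1,2,3\}$, and fix a \emph{base coloring} of each triangle. For a wire from $u$ to $v$ labeled $(i,j,k)$, choose $a\in\{1,2,3\}$ different from the base colors of $u$ and $v$, and add an isolated vertex $z$ with list $\{i,j,k\}$. Call a coloring \emph{good} if, for every wire,
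\begin{equation}\label{eq:good}
c(u)=a\iff c(z)=i,\qquad\quad c(v)=a\iff c(z)=j.
\end{equation}
A coloring of the triangles extends to a good coloring, uniquely, unless $c(u)=c(v)=a$ for some wire. In particular, we may recolor any one triangle at will while keeping the base coloring on the others.

We first find the affine span of the points given by good colorings. Record the coloring of a triangle by the permutation matrix with entries $[c(u)=b]$, where the bracket is $1$ or $0$ according as the statement holds or fails. Differences of permutation matrices span the four-dimensional space of matrices $(\mu_{u,b})$ with zero row and column sums. Recoloring one triangle at a time, we see that differences of good colorings span the direct sum of these spaces. The coordinates are affine functions of the matrices:
\begin{align*}
y_{c(u)}&=\textstyle\sum_by_b\,[c(u)=b],\\
y_{c(z)}&=y_k+(y_i-y_k)[c(u)=a]+(y_j-y_k)[c(v)=a].
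\end{align*}
Consider the kernel of their linear part. The first line forces each row of $\mu$ to have the form
\[
\xi_u\cdot(y_2-y_3,\ y_3-y_1,\ y_1-y_2).
\]
The column sums then say that the $\xi_u$ add to zero on each triangle, and the second line becomes $\xi_v=-\lambda_{ijk}\xi_u$. So the kernel is the solution space of the circuit. The dimension of the affine span is four times the number of triangles, minus the dimension of that space.

It remains to enforce \eqref{eq:good} by edges, while changing this dimension only by a constant. Each equivalence in \eqref{eq:good} involves two vertices, each having one special color and two ordinary ones. It forbids the four pairs consisting of a special and an ordinary color. All four pairs of ordinary colors do occur in good colorings. To see this, recolor only the two triangles of the given wire, and note that every other wire has an end in a triangle with its base coloring.

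Consider one forbidden pair. Say it consists of the special color $a_0$ at a vertex $p$ and an ordinary color $b'$ at a vertex $p'$, whose list is $\{b,b',b''\}$ with $b$ special. Choose colors $a_0,a_1,\ldots,a_s$, with $s\geq2$, that end in $b,b'$ and have any three consecutive terms distinct. If $a_0\notin\{b,b'\}$ take $a_0,b,b'$, and otherwise take a tail of $b,b',b'',b,b'$. Add a path $p,p_1,\ldots,p_s,p'$, giving the new vertex $p_l$ the list $\{a_{l-1},a_l\}$.

The colorings of $p_1,\ldots,p_s$ are indexed by $l_0\in\{0,\ldots,s\}$: the vertex $p_l$ has color $a_{l-1}$ for $l\leq l_0$ and color $a_l$ for $l>l_0$. The ends impose only the following conditions:
\begin{align*}
c(p)=a_0&\Rightarrow l_0=0,& c(p')=a_s&\Rightarrow l_0=s,\\
c(p)=a_1&\Rightarrow l_0\geq1,& c(p')=a_{s-1}&\Rightarrow l_0\leq s-1.
\end{align*}
So the path excludes the pair $(a_0,b')$ and no other. Moreover, some good coloring has $c(p)\notin\{a_0,a_1\}$ and $c(p')=b''$. It permits every $l_0$, and consecutive values of $l_0$ give colorings that differ at a single vertex.

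Let $G$ be the graph with all these paths added. Its colorings restrict onto the good colorings. The coordinate vector of each path vertex is parallel to the affine span of $Z_G(y)$. Hence the paths raise the dimension by exactly the number of their new vertices.
\end{proof}

\subsection{The KR-equivalence classes}

For a filtered vector space $F_0\subseteq F_1\subseteq\cdots$ of finite dimension, call $\sum_d\dim(F_d/F_{d-1})q^d$ its \emph{Hilbert polynomial}. For the functions on a non-empty finite set $Z\subset\C^N$, filtered by polynomial degree, it has constant term $1$. Its linear coefficient is the dimension of the affine span of $Z$. It is multiplicative under Cartesian products of sets.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Affine substitutions preserve the KR-equivalence class \cite[Proposition 3.3]{LL}. The equivariant complex is defined over $\Q$, so an automorphism $\varsigma$ induces a semilinear filtered isomorphism $C_{\partial w}(D)\to C_{\partial w^\varsigma}(D)$. This preserves the bigraded dimensions of all pages of the spectral sequence, and these determine the filtered homotopy type \cite[Proposition 3.9]{LL}. So (iii) implies (i). Clearly (i) implies (ii).

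Assume (ii). By Proposition~\ref{prop:realize}, $\cO_\cS(\partial w_1)$ and $\cO_\cS(\partial w_2)$ have the same Hilbert polynomial for every system $\cS$. The shift causes no ambiguity, since these polynomials are either zero or have constant term $1$. We show in three steps how to recover a potential $\partial w$, up to (iii), from these Hilbert polynomials.

\smallskip
\emph{The multiplicities.} Given a partition $n=n_1+\cdots+n_m$, take symbols $\rho_1,\ldots,\rho_m$. Let $\boldsymbol\rho$ be the tuple in which $\rho_i$ occurs $n_i$ times. The ring of the system $\{\boldsymbol\rho\}$ is non-zero exactly when the partition refines the partition given by the multiplicities of the roots. So the multiplicities are determined, and from now on $n_1,\ldots,n_m$ denote them. If $m\leq2$, they determine $\partial w$ up to an affine substitution. Assume therefore that $m\geq3$.

The points of the ring of $\{\boldsymbol\rho\}$ form the finite set
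\[
Y=\Bigl\{y\in\C^m:\ \prod_i(x-y_i)^{n_i}=\partial w\Bigr\},
\]
and each $y\in Y$ has distinct entries. A tangent vector $\dot y$ satisfies $\sum_in_i\dot y_i/(x-y_i)=0$, and so vanishes. The ring is thus reduced: it is the ring of functions on $Y$.

\smallskip
\emph{The affine spans.} Let $\boldsymbol\rho^-$ be $\boldsymbol\rho$ with one copy of each $\rho_i$ removed. To a colorable list graph $G$ associate the system consisting of $\boldsymbol\rho$ and the tuples
\begin{itemize}
\item $(\boldsymbol\rho^-,v)$ for each vertex $v$,
\item $(\boldsymbol\rho^-,u,v)$ for each edge $uv$,
\item $(\boldsymbol\rho^-,\rho_i,v)$ for each color $i$ not in the list of $v$.
\end{itemize}
Over $y\in Y$, we may cancel the monic factor $\prod_i(x-y_i)^{n_i-1}$ from each divisibility condition. The tuples of the first kind then say that $x_v$ is a root of the separable polynomial $\prod_i(x-y_i)$, so the ring is reduced. The others say that the $x_v$ form a coloring. We obtain the ring of functions on $\bigsqcup_{y\in Y}\{y\}\times Z_G(y)$.

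Apply this to $\ell$ disjoint copies of $G$, and call the resulting Hilbert polynomial $\Pi_\ell$. Let $\pi_y$ be the Hilbert polynomial of $Z_G(y)$. A function of degree at most $d$ has degree at most $d$ on each piece $\{y\}\times Z_G(y)^\ell$. Conversely, a function of degree at most $d$ on each piece has degree at most $d+|Y|$, by interpolation on $Y$. For real $0<q<1$, multiplying the resulting inequalities of dimensions by $(1-q)q^d$ and summing gives
\[
q^{|Y|}\sum_{y\in Y}\pi_y(q)^\ell\ \leq\ \Pi_\ell(q)\ \leq\ \sum_{y\in Y}\pi_y(q)^\ell.
\]
Hence $\Pi_\ell(q)^{1/\ell}$ tends to $\max_y\pi_y(q)$ as $\ell\to\infty$. The slope of this limit as $q\to0$ is
\begin{equation}\label{eq:max}
\max_{y\in Y}\ \dim(\text{affine span of }Z_G(y)).
\end{equation}
This number is therefore the same for $\partial w_1$ and $\partial w_2$, for every colorable $G$.

\smallskip
\emph{The coefficients.} Translate so that $\partial w=x^n+c_2x^{n-2}+\cdots+c_n$, and give $c_k$ weight $k$. Let $F$ be a rational polynomial in the $c_k$, homogeneous of weight $d$. As a function of the roots $y_1,\ldots,y_m$ before translation, $F$ is a translation-invariant homogeneous rational polynomial of degree $d$. So a non-zero integer multiple of $F/(y_2-y_1)^d$ is an integer polynomial $f$ in the ratios $\lambda_{i21}$, $i\geq3$. For every $y\in Y$, we have $f(y)=0$ if and only if $F(c)=0$. For the graph of Proposition~\ref{prop:graph}, the number \eqref{eq:max} thus decides whether $F(c)=0$.

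So the coefficient vectors $c,c'$ of our two translated potentials satisfy the same weighted homogeneous equations over $\Q$. Choose $\kappa\in\C$ transcendental over $\Q(c,c')$. Then $(\kappa^kc_k)_k$ and $(\kappa^kc_k')_k$ satisfy the same polynomial equations over $\Q$, homogeneous or not. The resulting isomorphism between the fields they generate extends to an automorphism $\varsigma$ of $\C$, because these fields are finitely generated. We get $c_k'=(\varsigma(\kappa)/\kappa)^k\,\varsigma(c_k)$ for all $k$, which is (iii).
\end{proof}

\section{Outlook}

The links used for Theorem~\ref{thm:class} have many components. Lewark and Lobb suggested that inequivalent potentials should already have different $E_\infty$-pages \textbf{on knots}. Condition (ii) is the version of this for links. Our method does not reach knots, since joining all components in Lemma~\ref{lem:fuse} sets all the variables equal.

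Likewise, we do not know whether the homomorphisms $\reds_{\partial w,\alpha}$ of one \textbf{fixed degree} $n\geq3$ span an infinite-dimensional space. The knots $K_r$ see only which derivatives vanish at $\alpha$. It would suffice to find a line of pairs $(\partial w,\alpha)$ containing infinitely many points at which some knot takes a non-generic value.

\end{document}
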